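\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathrm P}

\title{A Short Proof of the Nair--El Gamal Outer Bound\\
for the Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Nair--El Gamal outer bound for the
two-receiver broadcast channel with common and private messages. The
sum rate is split into what one receiver learns and what it fails to
learn. The first part obeys the inequality that already gives the
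single-receiver constraints. The second is obtained by subtracting two
sums that agree in all but one term. The cross terms that the usual
proof creates, and then cancels by the Csisz\'ar sum identity, never
appear.
\end{abstract}

\section{Introduction}

Let $p(y,z|x)$ be a memoryless broadcast channel with finite alphabets,
used without feedback. A code of length $n$ maps three independent
uniform messages $M_0,M_1,M_2$, where $M_j$ takes
$\lceil 2^{nR_j}\rceil$ values, to an input $X^n$. One receiver
estimates $(M_0,M_1)$ from $Y^n$, and the other estimates $(M_0,M_2)$
from $Z^n$. A nonnegative triple $(R_0,R_1,R_2)$ is achievable if some
sequence of such codes has vanishing error probability. The achievable
triples and their limits form the capacity region. We write
$Y^i=(Y_1,\dots,Y_i)$ and $Z_i^n=(Z_i,\dots,Z_n)$, with $Y^0$ and
$Z_{n+1}^n$ empty. Logarithms are to base two.

Nair and El Gamal \cite{ne07}, building on \cite{elg79}, obtained an
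outer bound that strictly improves the one of K\"orner and Marton
\cite{mar79}. Later refinements led to the UVW bound \cite{nai11}, and
strictly better bounds have since been found using auxiliary receivers
\cite{gn22}. The standard proof of the Nair--El Gamal bound
\cite{ne07,nai08,ek11} spends most of its effort on the sum rate, where
it relies on the Csisz\'ar sum identity \cite{ck78}.

Here we keep the auxiliary random variables of \cite{ne07} and replace
that calculation by a shorter one. Section~\ref{se:bound} contains the
proof, followed by a comparison with earlier arguments and an account
of what is borrowed from them. The next two sections supply known facts
for completeness. Section~\ref{se:closed} shows that the region is
closed, a point left implicit in \cite{ne07}, and Section~\ref{se:bssc}
verifies the strict improvement over the K\"orner--Marton bound.

\section{Outer Bound}
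\label{se:bound}

\begin{theorem}[Nair and El Gamal {\cite[Theorem 2.1]{ne07}}]
\label{th:main}
The capacity region is contained in the set $\cR$ of nonnegative
triples for which
\begin{equation}
\label{eq:region}
\begin{aligned}
R_0&\le \min\{I(W;Y),I(W;Z)\},\\
R_0+R_1&\le I(U,W;Y),\\
R_0+R_2&\le I(V,W;Z),\\
R_0+R_1+R_2&\le I(U,W;Y)+I(V;Z|U,W),\\
R_0+R_1+R_2&\le I(V,W;Z)+I(U;Y|V,W)
\end{aligned}
\end{equation}
hold under some law $p(u)p(v)p(w|u,v)p(x|u,v,w)p(y,z|x)$ on finite
alphabets.
\end{theorem}

\begin{proof}
Take codes with vanishing error probability. By Fano's inequality,
$H(M_0,M_1|Y^n)$ and $H(M_0,M_2|Z^n)$ are at most $n\epsilon_n$, where
$\epsilon_n\to0$. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent
of everything else, and put
\[
U=M_1,\quad V=M_2,\quad W=(Q,M_0,Y^{Q-1},Z_{Q+1}^n),\quad
(X,Y,Z)=(X_Q,Y_Q,Z_Q).
\]
Their law has the required form, because the messages are independent
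and the channel is memoryless.

\emph{What the first receiver learns.} For any sublist $S$ of $(U,V)$,
the chain rule gives
\begin{equation}
\label{eq:learn}
I(M_0,S;Y^n)=nI(M_0,S;Y|Q,Y^{Q-1})\le nI(S,W;Y).
\end{equation}
With Fano's inequality, the choices $S=\emptyset$ and $S=U$ yield
\[
R_0\le I(W;Y)+\epsilon_n,\qquad R_0+R_1\le I(U,W;Y)+\epsilon_n .
\]

\emph{What it fails to learn.} Let $e_i=H(M_2|M_0,M_1,Y^i,Z_{i+1}^n)$
for $0\le i\le n$. By the definition of $W$,
\begin{equation}
\label{eq:shift}
nH(V|U,W,Y)=e_1+\dots+e_n,\qquad nH(V|U,W,Z)=e_0+\dots+e_{n-1}.
\end{equation}
Subtracting, $e_n-e_0=n[I(V;Z|U,W)-I(V;Y|U,W)]$. Therefore
\begin{align*}
n(R_0+R_1+R_2)
&\stackrel{(a)}{\le} I(M_0,M_1,M_2;Y^n)+H(M_0,M_1|Y^n)+e_n\\
&\stackrel{(b)}{\le} nI(U,V,W;Y)+(e_n-e_0)+2n\epsilon_n\\
&= n\,[\,I(U,W;Y)+I(V;Z|U,W)+2\epsilon_n\,].
\end{align*}
Here the right side of (a) equals $H(M_0,M_1,M_2)$. Step (b) uses
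\eqref{eq:learn} with $S=(U,V)$ and the two Fano bounds, the second of
which gives $e_0\le n\epsilon_n$.

Now read the block backwards and exchange $(M_1,Y^n)$ with $(M_2,Z^n)$.
This exchanges $(U,Y)$ with $(V,Z)$ and only relabels the values of
$W$. Hence the other three constraints hold, within $2\epsilon_n$, for
the same random variables. The triple with entries
$\max\{R_j-2\epsilon_n,0\}$ thus lies in $\cR$ for every $n$. The
theorem follows because $\cR$ is closed (Lemma~\ref{le:closed}).
\end{proof}

\begin{remark}
The same argument gives the UVW bound of \cite{nai11}. Deleting $M_1$
from the definition of $e_i$, and $U$ from \eqref{eq:shift}, shows that
for every $S$,
\[
H(M_0,S|Y^n)\le n\epsilon_n+H(M_2|M_0,Y^n)
\le n\,[\,I(V;Z|W)-I(V;Y|W)+2\epsilon_n\,].
\]
Adding \eqref{eq:learn} with $S=V$ and with $S=(U,V)$ gives
\begin{align*}
R_0+R_2&\le I(W;Y)+I(V;Z|W)+2\epsilon_n,\\
R_0+R_1+R_2&\le I(W;Y)+I(V;Z|W)+I(U;Y|V,W)+2\epsilon_n.
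\end{align*}
These and their mirror images are the additional constraints of that
bound.
\end{remark}

\subsection{Comparison to earlier proofs}

The standard proof starts the sum rate afresh from
$I(M_0,M_1;Y^n)+I(M_2;Z^n|M_0,M_1)$. It expands the two terms in
opposite directions of time, enlarges each expansion, and splits a
cross term off each. It then cancels the cross terms by the identity
\[
\sum_{i=1}^n I(Z_{i+1}^n;Y_i|M_0,M_1,Y^{i-1})
=\sum_{i=1}^n I(Y^{i-1};Z_i|M_0,M_1,Z_{i+1}^n).
\]
Kramer's telescoping argument \cite{kra11} shortens the proof of this
identity, but the steps leading up to it remain. In the proof above,
the sum rate needs no expansion over time of its own, since it reuses
\eqref{eq:learn}. There are no cross terms, and the one additional
fact, \eqref{eq:shift}, is the definition of conditioning on $Q$.

The ingredients are not new. Comparing two channels along the sequences
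$(Y^i,Z_{i+1}^n)$ goes back to K\"orner and Marton \cite{km77}, and is
also what underlies the sum identity. The formula for $e_n-e_0$ is an
instance of the difference identity used in secrecy converses; see
\cite{ck78} and \cite[Lemma 17.12]{ck11}. Nair \cite{nai08} telescopes
$I(M_1;M_2|Y^i,Z_{i+1}^n)$ just as we telescope $e_i$. He does so to
show that two sum-rate expressions agree, and derives the sum-rate
bound itself from the sum identity. Adding and subtracting the
information at another receiver is the method of Gohari and Nair
\cite{gn22}. At the single-letter level, the sum-rate expression is
written as $I(X;Y)$ plus a difference in \cite{nw08,jn09}, in order to
evaluate it. Our contribution is the arrangement: making that split on
the message entropy, before anything is expanded, leaves only
\eqref{eq:learn} and \eqref{eq:shift} to check.

\section{Cardinality Bounds and Closure}
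\label{se:closed}

A converse based on Fano's inequality, including the one in
\cite{ne07}, places the capacity region in the closure of $\cR$. The
following lemma shows that the closure adds nothing. It does not
involve codes, and its proof condenses arguments from
\cite{ne07,nw08,nai11}.

Define $\cR'$ by \eqref{eq:region} with the two conditional terms
replaced by $I(X;Z|U,W)$ and $I(X;Y|V,W)$, allowing every law
$p(u,v,w,x)p(y,z|x)$ with $|\cU|,|\cV|\le|\cX|+2$ and
$|\cW|\le|\cX|+6$.

\begin{lemma}
\label{le:closed}
$\cR=\cR'$. In particular, $\cR$ is closed.
\end{lemma}

\begin{proof}
The bounds defining $\cR'$ are continuous functions on a compact set of
laws, so $\cR'$ is compact. Since $I(X;Z|U,W)=H(Z|U,W)-H(Z|X)$, and
likewise for $I(X;Y|V,W)$, these bounds depend only on $p(x)$ and on
six entropies: those of $Y$ and of $Z$ given $W$, given $(U,W)$, and
given $(V,W)$.

To see that $\cR\subset\cR'$, note first that the replacement can only
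increase the bounds, by data processing. To reduce the alphabets, we
use Carath\'eodory's theorem: a convex combination of points of
$\mathbb R^d$ is a convex combination of at most $d+1$ of them. For
each $w$, keep $p(x|u,w)$ fixed and move the weights $p(u|w)$ onto at
most $|\cX|+2$ values, preserving $p(x|w)$, $H(Y|U,W=w)$ and
$H(Z|U,W=w)$. Relabel these values $1,2,\dots$. Do the same for $V$,
and join the results as $p(w,x)p(u|w,x)p(v|w,x)$. Finally, move the
weights $p(w)$ onto at most $|\cX|+6$ values, preserving $p(x)$ and the
six entropies.

To see that $\cR'\subset\cR$, regard $\cU$ and $\cX$ as cyclic groups.
Let $K$ and $L$ be uniform on $\cU\times\cX$ and $\cX$, independent of
each other and of $(U,V,W,X,Y,Z)$. Put
\[
U^*=(U,X+L)+K,\qquad V^*=(V,L),\qquad W^*=(W,K).
\]
The key $K$ makes $U^*$ independent of $V^*$, and
$(U^*,V^*,W^*)\to X\to(Y,Z)$ is a Markov chain. Knowing $(U^*,W^*)$ is
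the same as knowing $(U,W,X+L,K)$. Each of the pairs $(X+L,K)$ and
$(L,K)$ is independent of $(U,V,W,X,Y,Z)$, so the six entropies are
unchanged. Since $(U^*,V^*,W^*)$ determines $X$, we get
$I(V^*;Z|U^*,W^*)=I(X;Z|U,W)$ and $I(U^*;Y|V^*,W^*)=I(X;Y|V,W)$.
\end{proof}

\section{Binary Skew-Symmetric Channel}
\label{se:bssc}

Set $R_0=0$ in \eqref{eq:region} and absorb $W$ into both $U$ and $V$.
By data processing,
\begin{equation}
\label{eq:uv}
\begin{aligned}
R_1&\le I(U;Y), & R_2&\le I(X;Z), & R_1+R_2&\le I(U;Y)+I(X;Z|U),\\
R_2&\le I(V;Z), & R_1&\le I(X;Y), & R_1+R_2&\le I(V;Z)+I(X;Y|V).
\end{aligned}
\end{equation}
The K\"orner--Marton region $\cO$ asks that the first line hold for
some $p(u,x)$ and the second for some $p(v,x)$, with possibly different
input laws. It therefore contains the slice $R_0=0$ of $\cR$.

Following \cite{ne07}, consider the binary channel in which $X=0$ gives
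$Z=0$ and a uniform $Y$, while $X=1$ gives $Y=1$ and a uniform $Z$. The
tangent point $1/5$ used below is from \cite{nw08}. The numerical
values and the extremal law are those of Jog and Nair \cite{jn09}, who
corrected the value $0.3711$ given in \cite{ne07}.

\begin{claim}
For this channel, every $(0,R_1,R_2)\in\cR$ has
$R_1+R_2\le\frac{11}4-\frac32\log3=0.3725\ldots$, whereas $\cO$
contains a point with $R_1+R_2=\log\frac{35}{27}=0.3743\ldots$.
\end{claim}

\begin{proof}
Let $f(t)=h(t/2)-t$, where $h$ is the binary entropy. If $\p(X=1)=t$,
then $I(X;Z)=f(t)$ and $I(X;Y)=f(1-t)$. Put
\[
g(t)=f(t)+\tfrac t2\log\tfrac{32}{27},\qquad \phi(t)=g(1-t)-f(t).
\]
We have $f(0)=f(1)=0$ and $f(\frac15)-f(\frac45)=2-\frac65\log3$, so
$\phi(\frac15)=\phi(1)=0$. The derivative
\[
\phi'(t)=\frac12\log\frac{27\,t(1-t)}{4+2t(1-t)}
\]
is positive exactly on $(\frac15,\frac45)$. Hence $\phi\ge0$ on
$[0,1]$. With $t_u=\p(X=1|U=u)$,
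\begin{equation}
\label{eq:tangent}
\begin{aligned}
I(U;Y)+I(X;Z|U)&=f(1-t)+\sum_u p(u)\,[f(t_u)-f(1-t_u)]\\
&=g(1-t)-\sum_u p(u)\phi(t_u)\le g(1-t).
\end{aligned}
\end{equation}
By symmetry, $I(V;Z)+I(X;Y|V)\le g(t)$. A point of $\cR$ satisfies both
lines of \eqref{eq:uv} with the same $t$. Since $g$ is concave,
averaging gives $R_1+R_2\le g(\frac12)=\frac{11}4-\frac32\log3$.

Now take $U$ binary with $\p(U=0)=\frac47$, $t_0=\frac15$ and $t_1=1$.
Equality holds in \eqref{eq:tangent}, with value
$g(\frac{16}{35})=\log\frac{35}{27}$. Also $I(U;Y)=0.2206\ldots$ and
$I(X;Z)=0.3006\ldots$. Thus $R_1=R_2=\frac12\log\frac{35}{27}<0.19$
satisfies the first line of \eqref{eq:uv}. It satisfies the second
under the mirror-image law, and so lies in $\cO$.
\end{proof}

\section{Conclusion}

Each constraint of the Nair--El Gamal bound is the inequality
\eqref{eq:learn}, or its mirror image, plus the uncertainty about the
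messages that remains at one receiver. For the messages that this
receiver decodes, Fano's inequality makes the uncertainty negligible.
For the remaining message, it is read off from \eqref{eq:shift}. The
same two steps give the UVW bound.

\end{document}
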